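# The computational price of confidence in linear aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations a polynomial-time procedure needs to match the best element in the span of $M$ functions up to $\sigma^2(M+x)/N$, with probability $1-e^{-x}$, when the data are heavy-tailed and the covariance of the design is unknown. Without computational constraints, $N$ of order $M+x$ is enough. We show that in polynomial time the relevant quantity is $M+x\sqrt M$.

If the $L_3$ and $L_2$ norms are equivalent on the span, $N\gtrsim M+x\sqrt{M\log M}$ suffices for every $x$, even under misspecification. In the regression model, under a small-ball condition alone, $N\gtrsim M+x\sqrt M$ gives the optimal rate for $x\le M^{3/4}$ and an excess risk $O(\sigma^2)$ for every $x$. Under the planted sparse vector conjecture, the factor $\sqrt M$ in the latter result cannot be reduced by any power of $M$, whatever the polynomial relation between $N$ and $M$.

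## 1. Introduction and main results

Let $X$ be a random point in a probability space $(\mathcal X,\mu)$ and let $Y$ be a square-integrable random variable. In linear aggregation, one is given a dictionary $F=\{f_1,\dots,f_M\}\subset L_2(\mu)$ and $N$ independent copies $(X_i,Y_i)$ of $(X,Y)$. The aim is to find a function whose risk $R(f)=\mathbb E(Y-f(X))^2$ is close to that of the oracle $f^*$, the minimizer of $R$ in $\operatorname{span}(F)$. We write $\zeta=Y-f^*(X)$.

At noise level $\sigma$, the optimal residual term is of order $\sigma^2M/N$ [24]. At confidence $1-e^{-x}$, the best guarantee one may ask for, even with Gaussian noise, is
$$R(\hat f)-R(f^*)\le c\,\sigma^2\,\frac{M+x}{N}. \tag{1.1}$$

Lecué and Mendelson showed that at constant confidence, empirical risk minimization (ERM) attains this rate under a very weak assumption, the *small-ball condition*:
$$P\big(|f(X)|\ge\kappa\|f\|_{L_2}\big)\ge\beta\qquad\text{for every }f\in\operatorname{span}(F). \tag{1.2}$$

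**Theorem 1.1** ([16]). *Assume (1.2), let $N\ge(400/\beta)^2M$, and suppose that $\zeta$ is independent of $X$ with $\mathbb E\zeta^2\le\sigma^2$. With probability at least $1-e^{-\beta^2N/4}-\delta$,*
$$R(\hat f^{\rm ERM})-R(f^*)\le\Big(\frac{16}{\beta\kappa^2}\Big)^2\frac{\sigma^2M}{\delta N}.$$

They also proved that ERM cannot avoid the factor $1/\delta$. Median-of-means procedures do attain (1.1) as soon as $N\ge c(M+x)$ [15, 17], but no efficient way of computing them is known. For the estimation of a mean, the analogous computational problem was solved by Hopkins [12].

For regression, the known polynomial-time procedures pay either in sample size or in assumptions on the design:

- Combining least squares estimators computed on blocks requires $N\gtrsim Mx$ and gives the rate $Mx/N$ [14].
- Cherapanamjeri et al. [5] obtain (1.1) at $x\sim M$ when $N\ge M^{3/2}\operatorname{polylog}(M)$. They assume identity covariance and a sum-of-squares certificate for the eighth moments. They leave the case of a general covariance open, and ask whether high confidence has a computational cost.
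- Depersin [8] assumes that the covariance is known. In [20] it is unknown, but the guarantees deteriorate with its condition number.

In aggregation, the covariance of the dictionary is unknown, and it is typically nearly singular because all the $f_j$ try to predict the same target. That is the case we treat. No result below involves a condition number or a certificate for the moments.

By a *polynomial-time procedure* we mean one that uses polynomially many arithmetic operations, eigenvalue computations, and linear, convex quadratic or semidefinite programs of polynomial size. Our first result needs nothing of the design beyond the small-ball condition of Theorem 1.1.

**Theorem A.** *For $0<\kappa,\beta\le1$ there are constants $c_0,c$ and a polynomial-time procedure with the following property. Assume (1.2), and that $\mathbb E(\zeta|X)=0$ and $\mathbb E(\zeta^2|X)\le\sigma^2$ almost surely. Let $x\ge1$ and*
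$$N\ge c_0\big(M+x\sqrt M\big).$$
*Given $x$ and $\sigma$, the procedure returns $\hat f\in\operatorname{span}(F)$ such that, with probability at least $1-e^{-x}$,*
$$R(\hat f)-R(f^*)\le c\sigma^2\Big(\frac{M+x}{N}+\frac xN\sqrt{\frac{Mx}{N}}\Big).$$
*In particular, (1.1) holds whenever $x^3\le MN$. This is automatic if $x\le M^{3/4}$ or if $N\le M^{5/4}$.*

With a third moment, the last term disappears and the model may be misspecified. Suppose that for every $f\in\operatorname{span}(F)$,
$$\|f\|_{L_3}\le\theta\|f\|_{L_2}, \tag{1.3}$$
$$\mathbb E\zeta^2\le\sigma^2,\qquad \mathbb E\,\zeta^2f^2(X)\le\sigma^2\|f\|_{L_2}^2. \tag{1.4}$$
By the Paley–Zygmund argument, (1.3) implies (1.2) with $\kappa=1/2$ and $\beta=(3/4\theta^2)^3$. Condition (1.4) holds for independent noise, for bounded noise, and under the assumptions of Theorem A. If $\|f\|_{L_4}\le\theta\|f\|_{L_2}$ on the span, as in [16, Theorem 1.3], both conditions hold for an arbitrary target, with $\sigma=\theta\|\zeta\|_{L_4}$.

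**Theorem B.** *For $\theta\ge1$ there are constants $c_0,c$ and a polynomial-time procedure with the following property. Assume (1.3) and (1.4). Let $x\ge1$ and*
$$N\ge c_0\big(M+x\sqrt{M\log(eM)}\big).$$
*Given $x$, the procedure returns $\hat f\in\operatorname{span}(F)$ that satisfies (1.1) with probability at least $1-e^{-x}$. It does not need to know $\sigma$.*

At $x=M$, Theorem B asks for $N\gtrsim M^{3/2}\sqrt{\log(eM)}$. It thus recovers the sample size of [5] for an arbitrary unknown covariance, with three moments in place of eight certifiable ones.

To see that $\sqrt M$ is not an artefact of the method, consider the following testing problem. One observes $n$ vectors in $\mathbb R^d$. Under the *null* distribution, they are independent standard Gaussian vectors. Under the *planted* distribution, a direction $u$ is drawn uniformly from the sphere, and given $u$ the vectors are independent with laws
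$$\mathcal N\big(\omega_iu,\ \mathrm{Id}-(1-\eta^2)uu^\top\big).$$
Here the $\omega_i$ are independent and symmetric, equal to $0$ with probability $1-\rho$ and to $\pm\rho^{-1/2}$ otherwise.

**Conjecture 1.2** (planted sparse vector). *Fix $0<\varepsilon<1/2$, $1<\alpha<1+2\varepsilon$ and $A>0$. If $n=\lceil d^\alpha\rceil$, $\rho=d^{-1/2+\varepsilon}$ and $\eta=d^{-A}$, then no randomized polynomial-time test distinguishes the two distributions with error probabilities tending to $0$.*

This is the regime $n\ll\rho^2d^2$, in which hardness is supported by lower bounds for low-degree polynomials and statistical queries [11, 19]. The known lattice attacks require exponentially small $\eta$ [25].

**Theorem C.** *Assume Conjecture 1.2. Fix $\gamma>1$, $0<\varepsilon<1/2$ and $p>0$, and let*
$$N=\lceil M^\gamma\rceil,\qquad x=NM^{-1/2+\varepsilon}.$$
*Consider the models in which (1.2) holds with $\kappa=\beta=1/4$, and $\zeta$ is centred, independent of $X$ and satisfies $\|\zeta\|_{L_4}\le\sigma$. No polynomial-time procedure with values in $\operatorname{span}(F)$, even one that knows $\sigma$, guarantees for all large $M$ and in all these models that*
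$$P\big(R(\hat f)-R(f^*)\le M^p\sigma^2\big)\ge1-e^{-x}.$$
*If $\gamma<1+\varepsilon$, this remains true when one also assumes $\|f\|_{L_4}\le2\|f\|_{L_2}$ on the span and allows any predictor that can be evaluated in polynomial time.*

Theorems A and C together locate the threshold.

**Corollary 1.3.** *Assume Conjecture 1.2, let $N=\lceil M^\gamma\rceil$ with $\gamma>1$, and consider the models of Theorem C. The largest $x$ for which a polynomial-time procedure with values in $\operatorname{span}(F)$ can guarantee an excess risk $O(\sigma^2)$ with probability $1-e^{-x}$ is $NM^{-1/2+o(1)}$. If $\gamma\le5/4$, the same is true of the guarantee (1.1).*

Without computational constraints, both guarantees hold up to $x\sim N$. Two questions remain open. We do not know whether the last term in Theorem A is necessary. We also do not know the exact threshold under (1.3) when $N$ is a larger power of $M$.

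The main obstacle in the proofs is that an event of probability $e^{-x}$ may contain about $x$ atypical observations, which inflate the sample covariance in some direction. Linear programming removes the vectors of norm much larger than $\sqrt M$. This still allows an inflation by $xM/N$, which would leave the remainder $Mx^2/N^2$. We improve on it in two ways.

- For Theorem A, we do not repair the covariance at all. We estimate each value $f^*(X_i)$ separately, and then search only among functions that agree with these estimates.
- For Theorem B, we repair the covariance with a filter that combines spectral tests and tests in the empirical $L_1$ norm.

Several ingredients come from earlier work. Linear programs that detect vectors of density $M^{-1/2}$ appear in [7, 21]. Representations with uniformly small coefficients are Kashin's representations [18], and decoding by $\ell_1$ minimization is from [4]. Filtering is described in [10], and spectral weights on block means in [9].

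Our spectral tests, which are seeded by a sample point, are close in spirit to the algorithms for the $2\to q$ norm in [2, 13]. In particular, Hopkins and Tiegel [13] estimate a covariance up to a constant, without certificates, in the presence of a fraction $M^{-1/2}$ of outliers. The empirical measure, however, can satisfy an $L_q$–$L_2$ equivalence only if $N\gtrsim M^{q/2}$, while here $N$ may be proportional to $M$. Evidence of hardness for regression with adversarial outliers is given in [1]. It does not automatically transfer to independent samples, since heavy tails can be easier than outliers [6].

**Notation.** Set $W=(f_1(X),\dots,f_M(X))$ and define $W_i$ and $\zeta_i$ accordingly. We identify $t\in\mathbb R^M$ with the function $\langle W,t\rangle$, and $t^*$ with $f^*$. We assume that $\sigma>0$ and that the $f_j$ are linearly independent in $L_2$. The latter costs nothing: by Lemma 2.1(a), applied to a basis, the sample reveals all linear relations.

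Every step of our procedures commutes with a change of basis. We therefore analyze them in a basis for which $\mathbb EWW^\top=\mathrm{Id}$. The excess risk of $t$ is then $\|t-t^*\|^2$, where $\|\cdot\|$ is the Euclidean norm. For a positive definite matrix $H$, put $\|t\|_H^2=\langle Ht,t\rangle$.

The constants $c,c_1,\dots$ and those implicit in $\lesssim$ depend only on $\kappa,\beta$, and on $\theta$ when (1.3) is assumed. They never depend on $c_0$, which is chosen last.

## 2. Proofs of Theorem A and Theorem B

Both procedures first trim the sample. They then construct a matrix $H$ and a convex set $\mathcal T$, and run a projected descent on $\mathcal T$ in the geometry of $H$. If some step cannot be carried out, they return $0$.

Throughout this section, (1.2) and (1.4) hold and $N\ge c_0(M+x\sqrt M)$. Set
$$a=\frac{\kappa\beta}{4},\qquad B=\frac1a\sqrt{\frac{8M}{\beta}},\qquad k=32x,\qquad \ell=1+\frac{M\log(eM)}N .$$
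For $c_0$ large, $kB\le N/4$ and $8k\le\beta N$. The two probabilistic estimates we need, Lemmas 2.1 and 2.3, are proved in the Appendix.

**Lemma 2.1.** *With probability at least $1-\frac38e^{-x}$, there is a set $O\subset\{1,\dots,N\}$ with $|O|\le k$ for which the following hold. Here $G=\{i\notin O:\|W_i\|\le16B\}$.*

*(a) If $w\in[0,1]^N$ and $\sum_i(1-w_i)\le\beta N/2$, then $\frac1N\sum_iw_i|\langle W_i,t\rangle|\ge a\|t\|$ for all $t$.*

*(b) At most $\beta N/4$ of the $W_i$ have norm larger than $aB$.*

*(c) $\frac1N\sum_{i\notin O}|\langle W_i,t\rangle|\le12\|t\|$ for all $t$, and $\frac1N\sum_{i\notin O}|\zeta_i|\le4\sigma$.*

*(d) $\frac1N\sum_{i\in G}\langle W_i,t\rangle^2\lesssim\ell\|t\|^2$ for all $t$.*

*(e) Suppose that (1.3) holds and $N\ge M\log(eM)$. Put $\tau=\sqrt{N/(M\log(eM))}$ and $\psi(y)=\min(|y|,\tau)$. For a constant $D=D(\theta)$ and all $\|s\|,\|t\|\le1$,*
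$$\frac1N\sum_{i\in G}\psi(\langle W_i,s\rangle)\langle W_i,t\rangle^2\le D.$$

The trimming step is as follows. Start with $I=\{1,\dots,N\}$, and for the current set $I$ write $\nu(t)=\frac1N\sum_{i\in I}|\langle W_i,t\rangle|$. As long as there are $i\in I$ and $t$ with $|\langle W_i,t\rangle|>B\nu(t)$, delete $i$ from $I$. Each check is a linear program.

From now on, $I$ and $\nu$ refer to the final set. It depends only on the design, and
$$|\langle W_i,t\rangle|\le B\nu(t)\qquad\text{for all }i\in I,\ t\in\mathbb R^M. \tag{2.1}$$
Let $\tilde t$ minimize $\sum_{i\in I}|Y_i-\langle W_i,t\rangle|$. For weights $w\in[0,1]^I$, extended by zero outside $I$, put
$$H_w=\frac1{a^2N}\sum_{i\in I}w_iW_iW_i^\top .$$
We write $H_{\mathbf 1}$ when all the weights equal $1$.

**Lemma 2.2.** *On the event of Lemma 2.1, one has $a\|t\|\le\nu(t)\le16\|t\|$ for all $t$, and $\|W_i\|\le16B$ for all $i\in I$. Moreover, if $\sum_{i\in I}(1-w_i)\le\beta N/4$, then*
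$$H_w\succeq\mathrm{Id}\qquad\text{and}\qquad\|\tilde t-t^*\|_{H_w}^2\lesssim M\sigma^2 .$$

*Proof.* While at most $\beta N/2$ indices have been deleted, (a) gives $\nu\ge a\|\cdot\|$, so the next deleted index satisfies $\|W_i\|>aB$. By (b), at most $\beta N/4$ indices are ever deleted. Next, (2.1) gives
$$\frac1N\sum_{i\in I\cap O}|\langle W_i,t\rangle|\le\frac{kB}N\nu(t)\le\frac{\nu(t)}4. \tag{2.2}$$
Together with (c), this shows that $\nu\le16\|\cdot\|$. Then (2.1) yields $\|W_i\|\le16B$ for $i\in I$, and so $H_w\preceq cM\,\mathrm{Id}$. The lower bound on $H_w$ follows from (a) and the Cauchy–Schwarz inequality.

Finally, let $u=\tilde t-t^*$. Since $|y-z|-|y|\ge|z|-2\min(|y|,|z|)$, the minimality of $\tilde t$, (2.2) and (c) give
$$0\ge\frac1N\sum_{i\in I}\big(|\zeta_i-\langle W_i,u\rangle|-|\zeta_i|\big)\ge\nu(u)-\frac{\nu(u)}2-8\sigma .$$
Hence $\|u\|\le16\sigma/a$. ∎

The descent uses the untrimmed sample. Take $K$ disjoint blocks $\mathcal B_j$ of size $m=\lfloor N/K\rfloor$, set $r^2=\sigma^2/m$, and define
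$$S_j=\frac1m\sum_{i\in\mathcal B_j}W_iW_i^\top,\qquad z_j=\frac1m\sum_{i\in\mathcal B_j}\zeta_iW_i,\qquad A_j=S_j+r^{-2}z_jz_j^\top .$$
Let $\mathcal P$ be the set of probability vectors $p\in\mathbb R^K$ with $\max_jp_j\le2/K$. Let $\mathcal Q$ be the set of positive semidefinite $M\times M$ matrices of trace one.

**Lemma 2.3.** *There is $c_2>0$ such that if $\max(M,4k)\le K\le c_2N$, then with probability at least $1-\frac18e^{-x}$ there is $O'\subset\{1,\dots,K\}$ with $|O'|\le k$ for which*

*(a) $\frac1K\sum_{j\notin O'}\sqrt{\operatorname{Tr}(A_jQ)}\le28$ for every $Q\in\mathcal Q$;*

*(b) $\sum_{j\notin O'}p_j\langle S_ju,u\rangle\ge a^2\|u\|^2$ for every $p\in\mathcal P$ and $u\in\mathbb R^M$.*

The block gradients
$$g_j(t)=\frac1m\sum_{i\in\mathcal B_j}(Y_i-\langle W_i,t\rangle)W_i=z_j+S_j(t^*-t)$$
can be computed from the data. Given $H\succ0$ and a polyhedron $\mathcal T$, let $\Pi$ be the projection onto $\mathcal T$ in the norm $\|\cdot\|_H$, and set $t_0=\Pi\tilde t$. At step $n$, solve the semidefinite program
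$$\text{minimize }\lambda^2\quad\text{subject to}\quad p\in\mathcal P,\quad\sum_jp_jg_j(t_n)g_j(t_n)^\top\preceq\lambda^2H.$$
Then put $t_{n+1}=\Pi(t_n+hH^{-1}g)$, where $g=\sum_jp_jg_j(t_n)$. The output $\hat t$ is the average of $t_0,\dots,t_{N-1}$.

The next proposition shows that $H$ only has to be accurate on $\mathcal T$, and that its inaccuracy multiplies $x$ but not $M$.

**Proposition 2.4.** *There are constants $c_1,h>0$ for which the following holds. Let $L\ge1$ and assume that $K=\lceil c_1(M+Lk)\rceil\le c_2N$. On the event of Lemma 2.3, suppose that $H\succeq\mathrm{Id}$, $t^*\in\mathcal T$ and*
$$\|t-t^*\|_H^2\le L\Big(\|t-t^*\|^2+\frac{\sigma^2K}N\Big)\qquad\text{for all }t\in\mathcal T. \tag{2.3}$$
*Then*
$$\|\hat t-t^*\|^2\lesssim\frac{\sigma^2K+\|\tilde t-t^*\|_H^2}{N}.$$

*Proof.* Note that $\sigma^2K/N\le r^2\le2\sigma^2K/N$. Fix $n$, and write $u=t^*-t_n$ and $g_j=z_j+S_ju$.

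We first bound $\lambda$. Let $Q\in\mathcal Q$. By Lemma 2.3(a), at most $K/8$ indices outside $O'$ satisfy $\operatorname{Tr}(A_jQ)>224^2$, and at most $K/8$ satisfy $\langle A_ju,u\rangle>224^2\|u\|^2$. At least $K/2$ indices remain. Since $S_juu^\top S_j\preceq\langle S_ju,u\rangle S_j$, each of them satisfies
$$\langle Qg_j,g_j\rangle\le2r^2\operatorname{Tr}(A_jQ)+2\langle S_ju,u\rangle\operatorname{Tr}(S_jQ)\le c_3^2(r^2+\|u\|^2),$$
where $c_3$ is absolute. The uniform distribution on these indices belongs to $\mathcal P$. The minimax theorem on $\mathcal P\times\mathcal Q$ and the inequality $H\succeq\mathrm{Id}$ now give
$$\lambda^2\le c_3^2(r^2+\|u\|^2). \tag{2.4}$$
By Jensen's inequality, also $\langle H^{-1}g,g\rangle\le\lambda^2$.

Next we bound $\langle g,u\rangle$ from below. Outside $O'$, use both parts of Lemma 2.3 and the inequality $|\langle z_j,u\rangle|\le r\langle A_ju,u\rangle^{1/2}$. On $O'$, use the Cauchy–Schwarz inequality and the constraint of the program. This gives
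$$\langle g,u\rangle\ge a^2\|u\|^2-56r\|u\|-\sqrt{2k/K}\,\lambda\|u\|_H .$$
By (2.3) and (2.4), the last term is at most $c_3\sqrt{2Lk/K}\,(r^2+\|u\|^2)$ in absolute value. For $c_1$ large we obtain $\langle g,u\rangle\ge\frac{a^2}2\|u\|^2-cr^2$.

Take $h=a^2/(2c_3^2)$. As $\Pi$ does not increase the distance to $t^*$,
$$\|t^*-t_{n+1}\|_H^2\le\|u\|_H^2-2h\langle g,u\rangle+h^2\lambda^2\le\|u\|_H^2-\frac{ha^2}2\|u\|^2+c'r^2 .$$
Summing over $n$ and using the convexity of $\|\cdot\|^2$ completes the proof. ∎

We now construct $\mathcal T$ for Theorem A. By (2.1) and linear programming duality, each retained vector has a representation
$$W_i=\sum_{j\in I}U_{ij}W_j,\qquad|U_{ij}|\le B/N\qquad(i,j\in I).$$
Compute such a matrix $U$ from the design alone. It fixes every vector of the form $(\langle W_i,t\rangle)_{i\in I}$, and $\|Uv\|_\infty\le(B/N)\|v\|_1$ for every $v$. Put
$$x'=x+\log(eN),\qquad b=\sigma\sqrt{N/x'},\qquad \mathbf Y=(Y_i)_{i\in I}.$$
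Let $\hat o\in\mathbb R^I$ minimize $\|o\|_1$ subject to
$$\|(\mathrm{Id}-U)(\mathbf Y-o)\|_\infty\le2b, \tag{2.5}$$
and set $\hat y=U(\mathbf Y-\hat o)$.

**Lemma 2.5.** *Under the assumptions of Theorem A, with probability at least $1-\frac18e^{-x}$,*
$$\max_{i\in I}|\hat y_i-f^*(X_i)|\le\Delta:=c_4\,\sigma\sqrt{Mx'/N}.$$

*Proof.* Condition on the design, so that $I$ and $U$ are fixed. Write $\zeta_j=\bar\zeta_j+o_j^*$, where $\bar\zeta_j=\zeta_j\mathbf 1_{\{|\zeta_j|\le b\}}$, and let $J$ be the support of $o^*$. Each index belongs to $J$ with probability at most $x'/N$. By Chernoff's inequality, $|J|\le8x'$ except with probability $e^{-x}/16$.

Since $\zeta_j$ is conditionally centred, $|\mathbb E\bar\zeta_j|\le\sigma^2/b$. Bernstein's inequality and a union bound over $i\in I$ show that, except with probability $e^{-x}/16$,
$$\|U\bar\zeta\|_\infty\lesssim B\Big(\frac{\sigma^2}b+\sigma\sqrt{\frac{x'}N}+\frac{bx'}N\Big)=\frac{3Bbx'}{N}. \tag{2.6}$$
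The ratio $Bx'/N$ is as small as we wish when $c_0$ is large. We may thus assume that $\|U\bar\zeta\|_\infty\le b$ and $B|J|/N\le1/4$.

Because $(\mathrm{Id}-U)(\mathbf Y-o^*)=\bar\zeta-U\bar\zeta$, the vector $o^*$ satisfies (2.5). Let $v=\hat o-o^*$. Minimality gives $\|v\|_1\le2\sum_{j\in J}|v_j|$, and feasibility gives $\|v-Uv\|_\infty\le4b$. Therefore
$$\|v\|_1\le2|J|\Big(4b+\frac BN\|v\|_1\Big)\le8|J|b+\frac{\|v\|_1}2 .$$
Hence $\|Uv\|_\infty\le16B|J|b/N\lesssim Bbx'/N$.

Finally, $\hat y_i-f^*(X_i)=(U\bar\zeta-Uv)_i$ and $Bbx'/N\lesssim\sigma\sqrt{Mx'/N}$, so the claim follows from (2.6). ∎

**Proof of Theorem A.** Run the descent with
$$H=H_{\mathbf 1},\qquad\mathcal T=\{t:|\langle W_i,t\rangle-\hat y_i|\le\Delta\text{ for all }i\in I\},\qquad L=c_5\Big(\ell+\sqrt{Mx'/N}\Big),$$
and with $K$ as in Proposition 2.4. We have $M\log(eN)/N\le\ell$, and $x\ell\le x+2M$ because $x\sqrt M\le N$. Hence
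$$K\lesssim M+x+x\sqrt{Mx/N}\lesssim N/c_0 .$$
So $K\le c_2N$ for $c_0$ large, and the events of Lemmas 2.1, 2.3 and 2.5 hold simultaneously with probability at least $1-e^{-x}$.

On these events $t^*\in\mathcal T$. If $t\in\mathcal T$ and $u=t-t^*$, then $|\langle W_i,u\rangle|\le2\Delta$ for every $i\in I$, *including the indices in $O$*. Since $I\setminus O\subset G$, Lemma 2.1(d) gives
$$\|u\|_H^2\lesssim\ell\|u\|^2+\frac kN\Delta^2\lesssim\ell\|u\|^2+\frac{Mx'}N\cdot\frac{\sigma^2k}N .$$
For $c_5$ large, this yields $\|u\|_H^2\le L\|u\|^2+L^2\sigma^2k/N$, which implies (2.3) because $K\ge Lk$. By Proposition 2.4 and Lemma 2.2, $\|\hat t-t^*\|^2\lesssim\sigma^2K/N$. ∎

For Theorem B we take $\mathcal T=\mathbb R^M$ and improve $H$ instead. Assume (1.3) and $N\ge M\log(eM)$, and recall $\tau,\psi$ and $D$ from Lemma 2.1(e). Start with $w_i=1$ for $i\in I$. Given the current weights, write $H=H_w$ and define, for $i,j\in I$,
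$$s_i=\frac{H^{-1}W_i}{16B},\qquad b_{ij}=\langle W_j,s_i\rangle=b_{ji},\qquad J_i=\{j\in I:|b_{ij}|>\tau\},\qquad y_i=\frac1N\sum_{j\in J_i}w_jb_{ij}W_j .$$
For each $i\in I$, compute two test vectors:

- $t_i$ maximizes $\sum_jw_j\psi(b_{ij})\langle W_j,t\rangle^2$ subject to $\|t\|_H\le1$. This is an eigenvalue problem.
- $t_i'$ maximizes $\langle y_i,t\rangle$ subject to $\nu(t)\le a$. This is a linear program.

Suppose that for some $i$ and some $t\in\{t_i,t_i'\}$, the scores $q_j=\psi(b_{ij})\langle W_j,t\rangle^2$ satisfy $\frac1N\sum_jw_jq_j>2D$. Then replace each positive $w_j$ by $w_j(1-q_j/q_{\max})$, where $q_{\max}$ is the largest score among the indices of positive weight, and repeat. Otherwise, stop. Each round sets a weight to zero, so there are at most $N$ rounds.

**Lemma 2.6.** *On the event of Lemma 2.1, the final weights satisfy $\sum_{i\in I}(1-w_i)\le2k$, and*
$$\|H_w\|_{\rm op}\lesssim1+\frac{kM^2\log(eM)}{N^2}.$$

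*Proof.* We show by induction that at least as much weight has been removed from $O$ as from its complement. This bounds the total weight removed by $2k\le\beta N/4$.

Assume that the claim holds at the start of a round. By Lemma 2.2, $H\succeq\mathrm{Id}$ and $\|s_i\|_H\le1$, so $s_i,t_i$ and $t_i'$ have Euclidean norm at most $1$. By Lemma 2.1(e), the indices outside $O$ contribute at most $D$ to $\frac1N\sum_jw_jq_j$. If an update takes place, those in $O$ contribute more than $D$. The weight removed from $j$ is proportional to $w_jq_j$, which completes the induction.

Now consider the final weights. Since $t_i$ triggers no update,
$$\frac1N\sum_jw_j\psi(b_{ij})\langle W_j,t\rangle^2\le2D\|t\|_H^2\qquad\text{for all }i\in I,\ t\in\mathbb R^M. \tag{2.7}$$
On $J_i$ we have $\psi(b_{ij})=\tau$. Taking $t=s_i$ in (2.7), and using that $t_i'$ triggers no update either, we get
$$\frac1N\sum_{j\in J_i}w_jb_{ij}^2\le\frac{2D}\tau,\qquad\frac1N\sum_{j\in J_i}w_j\langle W_j,t_i'\rangle^2\le\frac{2D}\tau. \tag{2.8}$$
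By the Cauchy–Schwarz inequality, $\langle y_i,t_i'\rangle\le2D/\tau$. The definition of $t_i'$ and the bound $\nu\le16\|\cdot\|$ then give $\|y_i\|\le32D/(a\tau)$. This bound is in the true geometry, which is the purpose of the second test.

Let $v$ be a unit eigenvector of $H$ for its largest eigenvalue $\Lambda$, and put $v_j=\langle W_j,v\rangle$. By Lemma 2.1(e), $\frac1N\sum_{j\in J_i\setminus O}w_jv_j^2\le D/\tau$. Combining this with (2.8) and the bound on $y_i$,
$$\Big|\frac1N\sum_{j\in J_i\cap O}w_jb_{ij}v_j\Big|\le|\langle y_i,v\rangle|+\Big|\frac1N\sum_{j\in J_i\setminus O}w_jb_{ij}v_j\Big|\lesssim\frac1\tau. \tag{2.9}$$

We have $\frac1N\sum_jw_jv_j^2=a^2\Lambda$. By Lemma 2.1(d) and since $\ell\le2$, either $\Lambda\lesssim1$, in which case we are done, or the indices in $O$ contribute at least half of this sum. In the second case, the vector $e=\frac1N\sum_{j\in O}w_jv_jW_j$ satisfies
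$$(a^2\Lambda/2)^2\le\langle e,v\rangle^2\le\Lambda\langle H^{-1}e,e\rangle .$$
In other words,
$$\frac{a^4\Lambda}4\le\frac{16B}{N^2}\sum_{i,j\in O\cap I}w_iw_jv_iv_jb_{ij}. \tag{2.10}$$

Consider first the pairs with $|b_{ij}|\le\tau$. By symmetry, the inequality $|v_iv_j|\le(v_i^2+v_j^2)/2$ and (2.7), their contribution to the right-hand side is at most
$$\frac{16B}{N^2}\sum_{i\in O\cap I}\sum_jw_j\psi(b_{ij})v_j^2\le\frac{32DBk}N\Lambda\le\frac{a^4\Lambda}8,$$
provided $c_0$ is large. By (2.9), the contribution of the other pairs is at most a constant times
$$\frac B{\tau N}\sum_{i\in O}w_i|v_i|\le\frac{aB}\tau\sqrt{\frac{k\Lambda}N}.$$
Thus (2.10) gives $\Lambda\lesssim B^2k/(\tau^2N)$, as claimed. ∎

**Proof of Theorem B.** Take $\mathcal T=\mathbb R^M$, so that (2.3) holds as soon as $L\ge\|H\|_{\rm op}$.

If $N\ge M\log(eM)$, let $H$ be the output of the filter and set $L=c\,(1+kM^2\log(eM)/N^2)$. Since $x^2M\log(eM)\le N^2$, we have $Lk\lesssim M+x$.

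If $N<M\log(eM)$, let $H=H_{\mathbf 1}$ and set $L=c\,(\ell+kM/N)$. This dominates $\|H\|_{\rm op}$ by Lemmas 2.1(d) and 2.2. Again $Lk\lesssim M+x$, because $x\ell\le x+2M$ and $x^2M/N\le N/\log(eM)\le M$.

In both cases $K\lesssim M+x$, so $K\le c_2N$ for $c_0$ large. On the events of Lemmas 2.1 and 2.3, Proposition 2.4 and Lemma 2.2 give (1.1). ∎

## 3. Proof of Theorem C

Suppose that such a procedure exists. We use it to build a test that contradicts Conjecture 1.2. Set
$$d=M+1,\qquad\rho=d^{-1/2+\varepsilon/2},\qquad\eta=d^{-(p+\gamma+4)},\qquad s=Nd^2\eta,\qquad\sigma=2s,$$
and let $n=\lceil d^\alpha\rceil$ with $1<\alpha<1+\varepsilon$. We call $\gamma<1+\varepsilon$ the *direct case*, and in that case we choose $\alpha>\gamma$. We call $\gamma\ge1+\varepsilon$ the *resampling case*.

Write the observed vectors as $(X_i,Y_i)\in\mathbb R^M\times\mathbb R$, and let $F$ consist of the coordinate functions. In the direct case, select the first $N$ vectors. In the resampling case, draw $N$ times with replacement from the first $n-1$ vectors. Add independent $\mathcal N(0,s^2)$ variables to the selected responses, and run the procedure on this input. Declare "planted" if
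$$|Y_n-\hat f(X_n)|\le1/d .$$
Under the null distribution, $Y_n$ is a standard Gaussian variable independent of $\hat f(X_n)$, so this happens with probability at most $1/d$.

Consider the planted distribution. With probability $1-o(1)$ we have $|u_d|\ge1/d$, and we fix such a $u$. Call the $i$th vector *regular* if $\omega_i=0$. A regular vector is centred Gaussian, with covariance $C=\mathrm{Id}-(1-\eta^2)uu^\top$. It therefore satisfies
$$X_i\sim\mathcal N(0,\Gamma),\qquad Y_i=\langle t^*,X_i\rangle+\xi_i,$$
where $\Gamma\succeq\eta^2\mathrm{Id}$ and $\xi_i$ is a centred Gaussian variable independent of $X_i$. The variance of $\xi_i$ is $1/(C^{-1})_{dd}\le d^2\eta^2$. Also, $\|t^*\|_\Gamma^2\le1$, so $\|t^*\|\le1/\eta$.

Let $\mu_0$ be $\mathcal N(0,\Gamma)$ in the direct case. In the resampling case, let it be the empirical measure of the regular $X_i$ with $i<n$. With probability $1-o(1)$, the following hold.

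1. The input contains $q\le2\rho N$ observations $(x_l,y_l)$ that come from irregular vectors, and they satisfy $\|x_l\|\le d$ and $|y_l|\le2d$.
2. For every $t$,
$$\tfrac12\|t\|_\Gamma^2\le\|t\|_{L_2(\mu_0)}^2\le2\|t\|_\Gamma^2,\qquad\mu_0\big(|\langle t,\cdot\rangle|\ge\tfrac12\|t\|_\Gamma\big)\ge\tfrac12 .$$
3. In the resampling case, $|\xi_i|\le d^{3/2}\eta$ for all regular $i<n$.

Property 2 is immediate in the direct case. In the resampling case it follows, since $n/d\to\infty$, from the standard bounds for Gaussian sample covariances and for VC classes [26].

Condition on the irregular observations in the input and on their positions. In the resampling case, condition also on the first $n-1$ vectors. Let $\mathbb L$ be the law of a sample that has the same irregular observations in the same positions, and whose other entries are independent copies of $(X,\langle t^*,X\rangle+sg)$, with $X\sim\mu_0$ and $g$ an independent standard Gaussian variable. The actual input differs from such a sample only by the shifts $\xi_i$. Its total variation distance to $\mathbb L$ is therefore at most $\sqrt N\,d^{3/2}\eta/s=o(1)$.

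We now realize $\mathbb L$ by conditioning an admissible model. Put $e_l=y_l-\langle t^*,x_l\rangle$, so that $|e_l|\le3d/\eta$. Let $\pi$ be a fixed negative power of $d$, small enough that
$$\pi N\le1,\qquad\pi d^4\le\eta^4,\qquad\pi(3d/\eta)^4\le s^4 .$$
Consider the model $Y=\langle t^*,X\rangle+\zeta$, with $X$ and $\zeta$ independent and
$$X\sim\mu=(1-\pi)\mu_0+\frac\pi q\sum_l\delta_{x_l},\qquad\zeta\sim(1-\pi)\mathcal N(0,s^2)+\frac\pi{2q}\sum_l(\delta_{e_l}+\delta_{-e_l}).$$
If $q=0$, the atoms are omitted.

The noise is centred and $\mathbb E\zeta^4\le4s^4\le\sigma^4$. The atoms $x_l$ contribute at most $\|t\|_\Gamma^2$ to the second moment of $\langle t,X\rangle$, and at most $\|t\|_\Gamma^4$ to its fourth moment. Hence
$$\tfrac14\|t\|_\Gamma^2\le\|t\|_{L_2(\mu)}^2\le3\|t\|_\Gamma^2,$$
and (1.2) holds with $\kappa=\beta=1/4$. In the direct case, we also have $\|t\|_{L_4(\mu)}\le2\|t\|_{L_2(\mu)}$. The guarantee of the procedure thus applies to this model.

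Generate a sample from the model by first choosing the mixture components. Let $E$ be the event that the atoms $x_l$ and $e_l$ are chosen at the position of the $l$th irregular observation for every $l$, and that $\mu_0$ and $\mathcal N(0,s^2)$ are chosen at all other positions. Given $E$, the sample has law $\mathbb L$. Moreover,
$$P(E)\ge\Big(\frac{\pi^2}{2q^2}\Big)^q(1-\pi)^{2N}\ge\exp\big(-O(\rho N\log d)\big)=e^{-o(x)} .$$
Under $\mathbb L$, the procedure therefore fails with probability at most $e^{-x}/P(E)=o(1)$. The same is true on the actual input.

Thus, with probability $1-o(1)$, $\|\hat f-f^*\|_{L_2(\mu)}^2\le M^p\sigma^2$. It follows that
$$\|\hat f-f^*\|_{L_2(\mathcal N(0,\Gamma))}^2\le4M^p\sigma^2=o(d^{-2}).$$
In the direct case this holds for any predictor, because $\mu\ge\frac12\mathcal N(0,\Gamma)$. In the resampling case it holds because $\hat f$ is linear.

Given $u$, the last vector is independent of $\hat f$, and it is regular with probability $1-\rho$. Since also $d^2\eta^2=o(d^{-2})$, Chebyshev's inequality shows that the test declares "planted" with probability $1-o(1)$. This contradicts Conjecture 1.2. ∎

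## Appendix

We first record a way of turning a bound in expectation into a bound that holds with high probability after a few observations are deleted.

**Lemma A.1.** *Let $Z_1,\dots,Z_n$ be independent and identically distributed, and let $\mathcal G$ be a class of nonnegative functions with $\mathbb E\sup_{g\in\mathcal G}\frac1n\sum_ig(Z_i)\le A$. If $x\ge1$, then with probability at least $1-e^{-x}/16$ there is a set $O$ with $|O|\le8x$ and*
$$\sup_{g\in\mathcal G}\frac1n\sum_{i\notin O}g(Z_i)\le4A .$$

*Proof.* The set $\mathcal A$ of samples on which the supremum is at most $2A$ has probability at least $1/2$. Let $d(Z)$ be the minimum, over $y,y'\in\mathcal A$, of $|\{i:Z_i\notin\{y_i,y_i'\}\}|$. Talagrand's inequality for control by two points [22, Theorem 3.1.1] states that $\mathbb E2^{d(Z)}\le P(\mathcal A)^{-2}$. So $d(Z)\le8x$ except with probability $4\cdot2^{-8x}\le e^{-x}/16$. Outside the corresponding set of indices, $g(Z_i)\le g(y_i)+g(y_i')$. ∎

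We also use the following consequence of symmetrization and contraction [3, Chapter 11]. If $Z_1,\dots,Z_n$ are independent vectors in $\mathbb R^M$ with $\mathbb EZ_iZ_i^\top\preceq\mathrm{Id}$, and the functions $\varphi_i$ are $1$-Lipschitz, then
$$\mathbb E\sup_{\|t\|\le1}\frac1n\sum_i\big(\varphi_i(\langle Z_i,t\rangle)-\mathbb E\varphi_i(\langle Z_i,t\rangle)\big)\le2\sqrt{M/n}. \tag{A.1}$$
Below, the $\epsilon_i$ are independent random signs and $\varphi(y)=\min(|y|,\kappa)$. By (1.2), $\mathbb E\varphi(\langle W,t\rangle)\ge\kappa\beta$ for every unit vector $t$.

**Proof of Lemma 2.1.** We use six events, each of which fails with probability at most $e^{-x}/16$. Four of them come from Lemma A.1, and $O$ is the union of their exceptional sets.

(a) By (A.1), applied to $-\varphi$, and the bounded differences inequality, $\frac1N\sum_i\varphi(\langle W_i,t\rangle)\ge3\kappa\beta/4$ for all unit vectors $t$. Introducing the weights decreases this sum by at most $\kappa\beta/2$.

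(b) Markov's inequality gives $P(\|W\|>aB)\le\beta/8$. Apply Hoeffding's inequality.

(c) By (A.1), $\mathbb E\sup_{\|t\|\le1}\frac1N\sum_i|\langle W_i,t\rangle|\le3$. Also $\mathbb E|\zeta|\le\sigma$. Apply Lemma A.1 to each of these bounds.

(d) Let $\bar W_i=W_i\mathbf 1_{\{\|W_i\|\le16B\}}$, and set
$$S=\mathbb E\Big\|\frac1N\sum_i\bar W_i\bar W_i^\top\Big\|_{\rm op},\qquad S'=\mathbb E\Big\|\frac1N\sum_i\epsilon_i\bar W_i\bar W_i^\top\Big\|_{\rm op}.$$
Symmetrization gives $S\le1+2S'$. For fixed symmetric $M\times M$ matrices $C_i$, the matrix Khintchine inequality [23, Theorem 4.1.1] states that
$$\mathbb E\Big\|\sum_i\epsilon_iC_i\Big\|_{\rm op}\le\Big(2\log(2M)\Big\|\sum_iC_i^2\Big\|_{\rm op}\Big)^{1/2}.$$
Hence $S'\le16B\sqrt{2S\log(2M)/N}$. It follows that $S\lesssim\ell$ and $S'\lesssim\sqrt{\ell M\log(eM)/N}$. Apply Lemma A.1.

(e) Here $\ell\le2$, so $S'\lesssim1/\tau$. The function $\phi(y)=y^2\psi(y)$ is a $(3\tau/2)$-Lipschitz function of $y^2$, and $\phi(y)\le|y|^3$. By symmetrization and contraction,
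$$\mathbb E\sup_{\|t\|\le1}\frac1N\sum_i\phi(\langle\bar W_i,t\rangle)\le\theta^3+3\tau S'\lesssim1 .$$
Apply Lemma A.1, and use the inequality $\psi(y)z^2\le\phi(y)+\phi(z)$. ∎

**Proof of Lemma 2.3.** We apply Lemma A.1 twice, treating each block as one observation, and let $O'$ be the union of the two exceptional sets.

(a) Since $\mathbb E\zeta W=0$, condition (1.4) gives $\mathbb Ez_jz_j^\top\preceq r^2\mathrm{Id}$, and so $\mathbb EA_j\preceq2\,\mathrm{Id}$. Conditionally on the data, let $Z_j\sim\mathcal N(0,A_j)$ and $Z\sim\mathcal N(0,Q)$ be independent, and write $\mathbb E'$ for the expectation over these vectors. Then
$$\mathbb E'|\langle Z_j,Z\rangle|=\sqrt{2/\pi}\;\mathbb E'\|A_j^{1/2}Z\|\ge\frac2\pi\sqrt{\operatorname{Tr}(A_jQ)} .$$
As $\mathbb E'\|Z\|\le1$, we obtain
$$\sup_{Q\in\mathcal Q}\frac1K\sum_j\sqrt{\operatorname{Tr}(A_jQ)}\le\frac\pi2\,\mathbb E'\sup_{\|t\|\le1}\frac1K\sum_j|\langle Z_j,t\rangle| .$$
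By (A.1) and $K\ge M$, the expectation of the right-hand side is at most $\frac\pi2\cdot3\sqrt2\le7$. Apply Lemma A.1.

(b) For a unit vector $u$, put $V_j(u)=\frac1m\sum_{i\in\mathcal B_j}\varphi(\langle W_i,u\rangle)$ and $\bar V_j=V_j-\mathbb EV_j$. We have $\mathbb E|\bar V_j(u)|\le1/\sqrt m$. Use symmetrization and contraction over the blocks, and then (A.1) conditionally on the signs:
$$\mathbb E\sup_u\frac1K\sum_j|\bar V_j(u)|\le\frac1{\sqrt m}+2\,\mathbb E\sup_u\frac1K\sum_j\epsilon_j\bar V_j(u)\le\frac1{\sqrt m}+4\sqrt{\frac M{mK}}\le\frac5{\sqrt m}.$$
By Lemma A.1, $\frac1K\sum_{j\notin O'}|\bar V_j(u)|\le20/\sqrt m$ for all $u$. Every $p\in\mathcal P$ gives mass at most $2k/K\le1/2$ to $O'$. Therefore
$$\sum_{j\notin O'}p_jV_j(u)\ge\frac{\kappa\beta}2-\frac{40}{\sqrt m}\ge a,$$
provided $c_2$ is small enough. Since $\langle S_ju,u\rangle\ge V_j(u)^2$, the Cauchy–Schwarz inequality completes the proof. ∎
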